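\documentclass[12pt,a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\numberwithin{equation}{section}
\newtheorem{result}{Theorem}
\renewcommand{\theresult}{\Alph{result}}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\UD}{\mathbb{D}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\clS}{\mathcal{S}}
\newcommand{\di}{\mathrm{d}}
\renewcommand{\Re}{\operatorname{Re}}
\let\le=\leqslant
\let\ge=\geqslant

\title[The third coefficient in Becker's class]{Univalent functions in
Becker's class: a short proof of the sharp estimate of the third coefficient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider univalent functions $f(z)=z+a_2z^2+a_3z^3+\ldots$ in the unit disk
whose Loewner representation satisfies Becker's condition for
$k$-quasiconformal extendibility. Gumenyuk and Hotta [Proc. Amer. Math. Soc.
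\textbf{148} (2020) 3927--3942] used optimal control to prove the sharp
estimate $|a_3|\le k\big(1+e^{1-1/k}(1+k)\big)$ and to find the extremal
functions. We obtain the whole theorem from the Schwarz Lemma and one
application of the Cauchy--Schwarz inequality. An explicit perturbation then
shows that the estimate fails once the normalization of the Herglotz function
is dropped. This gives a short proof of their second result, that the maximum
of $|a_3|$ over all $k$-quasiconformally extendible functions is strictly
larger.
\end{abstract}

\maketitle

\section{Introduction}
Extremal problems for conformal mappings of $\UD:=\{z:|z|<1\}$ become
considerably harder when the mappings are required to extend quasiconformally;
see e.g.~\cite{Lehto} for background. Let $\clS$ be the class of univalent
holomorphic functions
$$
 f(z)=z+a_2z^2+a_3z^3+\ldots,\qquad z\in\UD.
$$
For $k\in(0,1)$, let $\clS_k$ consist of those $f\in\clS$ that extend to a
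$k$-q.c.\ ($k$-quasiconformal) automorphism of~$\C$, i.e.\ one whose Beltrami
coefficient is bounded in modulus by~$k$.

We work with Loewner's parametric representation~\cite{Loewner},
\cite[\S6.1]{Pommerenke}. A \textsl{Herglotz function} is a map
$p:\UD\times[0,+\infty)\to\C$ which is locally integrable in~$t$ and, for
a.e.~$t$, holomorphic in~$z$ with $\Re p\ge0$. We call it \textsl{normalized}
if $p(0,t)=1$ for a.e.~$t$. The Loewner--Kufarev equation
\begin{equation}\label{EQ_ODE}
 \frac{\di w}{\di t}=-w\,p(w,t),\quad t\ge0,\qquad w(z,0)=z\in\UD,
\end{equation}
has a unique solution, and the ratios $w(z,t)/w'(0,t)$ converge locally
uniformly, as $t\to+\infty$, to some $f\in\clS$. We say that $p$
\textsl{generates}~$f$. Normalized Herglotz functions generate all of~$\clS$.

Becker~\cite{Becker72} showed that $f\in\clS_k$ if the values of $p$ stay in a
certain disk. The normalized Herglotz functions with this property generate
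\textsl{Becker's class} $\clS_k^B$, see Sect.~\ref{SS_Becker}. Its position
inside $\clS_k$ is studied in~\cite{GP,GH,Gum}. In 1977, K\"uhnau and
Niske~\cite{KN} asked whether $|a_3|\le k$ holds in $\clS_k$ for all
sufficiently small~$k$. Gumenyuk and Hotta~\cite{GH} answered in the negative
by finding the maximum of $|a_3|$ in $\clS_k^B$. Their proof, the only one we
know of, applies Pontryagin's Maximum Principle on an infinite time interval.
One integrates the adjoint system, maximizes the Hamiltonian over the
Carath\'eodory coefficient body, shows that $a_2$ is real on an optimal
trajectory, and compares the resulting candidates.

In Sect.~\ref{SS_a3} we prove their result, Theorem~\ref{TH_a3}, by a direct
chain of three inequalities. No function has to be maximized and the existence
of an extremal function is not needed in advance. The extremal functions are
read off from the cases of equality. The first inequality follows the classical
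argument of Fekete and Szeg\H{o}~\cite{FS}. The other two come from
Cauchy--Schwarz with a weight depending only on~$k$; see
Remark~\ref{RM_origin}.

It is also proved in~\cite{GH}, by means of the Hamilton--Krushkal condition
and Lehto's Majorant Principle, that $\max_{\clS_k^B}|a_3|<\max_{\clS_k}|a_3|$.
We obtain a stronger statement, Theorem~\ref{TH_larger}, by writing down a
better competitor.

\section{Becker's condition and Loewner's formulas}\label{SS_Becker}
We use Becker's theorem in the following form. It plays no part in the
coefficient estimate itself.

\begin{result}[\cite{Becker72,Becker76}; for \eqref{EQ_mu} see also
{\cite[proof of Theorem~2]{GP}}]\label{TH_Becker}
Let $k\in(0,1)$ and let $p$ be a Herglotz function, normalized or not, such
that
\begin{equation}\label{EQ_Becker}
 \left|\frac{p(z,t)-1}{p(z,t)+1}\right|\le k
 \qquad\text{for all $z\in\UD$ and a.e.~$t\ge0$.}
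\end{equation}
Then the function generated by $p$ has a $k$-q.c.\ extension to $\C$ with
Beltrami coefficient
\begin{equation}\label{EQ_mu}
 \mu(e^t\zeta)=\zeta^2\,\frac{p(\zeta,t)-1}{p(\zeta,t)+1}
 \qquad\text{for a.e.~$(t,\zeta)\in(0,+\infty)\times\partial\UD$,}
\end{equation}
where $p(\zeta,t)$ denotes the radial limit.
\end{result}

As in~\cite{GH}, $\widetilde{\clS}_k^B$ is the class generated by all Herglotz
functions satisfying~\eqref{EQ_Becker}, and $\clS_k^B$ is the class generated
by the normalized ones. Thus
$\clS_k^B\subset\widetilde{\clS}_k^B\subset\clS_k$. If $p(z,t)$ generates~$f$,
then $p(e^{i\theta}z,t)$ generates the rotation $e^{-i\theta}f(e^{i\theta}z)$,
whose third coefficient is $e^{2i\theta}a_3$. In particular, $\clS_k^B$ is
invariant under rotations.

Let $p(z,t)=1+p_1(t)z+p_2(t)z^2+\ldots$ be any normalized Herglotz function.
Substituting $w=e^{-t}\big(z+u_2(t)z^2+u_3(t)z^3+\ldots\big)$
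into~\eqref{EQ_ODE} gives
$$
 \dot u_2=-e^{-t}p_1,\qquad \dot u_3=2u_2\dot u_2-e^{-2t}p_2,
 \qquad u_2(0)=u_3(0)=0.
$$
Integration yields Loewner's formulas for the function generated by~$p$:
\begin{equation}\label{EQ_Loewner}
 a_2=-\int_0^{+\infty}\!e^{-t}p_1(t)\,\di t,\qquad
 a_3=a_2^2-\int_0^{+\infty}\!e^{-2t}p_2(t)\,\di t.
\end{equation}

Finally, we recall the Schwarz Lemma for the second coefficient. If
$\omega(z)=bz+cz^2+\ldots$ is holomorphic in $\UD$ and $|\omega|\le1$, then
\begin{equation}\label{EQ_Schwarz}
 |c|\le1-|b|^2.
\end{equation}
Moreover, if $b$ is real, then
\begin{equation}\label{EQ_Schwarz-eq}
 c=1-b^2\quad\Longleftrightarrow\quad \omega(z)=z\,\frac{b+z}{1+bz}.
\end{equation}
Indeed, $g(z):=\omega(z)/z$ satisfies $|g|\le1$. If $|b|=1$, then $g$ is
constant. If $|b|<1$, apply the Schwarz Lemma to
$(g-b)/(1-\bar bg)=cz/(1-|b|^2)+\ldots$

\section{The third coefficient}\label{SS_a3}
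Throughout this section, $k\in(0,1)$ is fixed and
$$
 \rho:=e^{(1/k-1)/2}>1,\qquad M:=k\big(1+e^{1-1/k}(1+k)\big).
$$

\begin{theorem}[{Gumenyuk and Hotta \cite[Theorem~3.1]{GH}}]\label{TH_a3}
Every $f\in\clS_k^B$ satisfies $|a_3|\le M$. Equality holds if and only if $f$
is a rotation of one function $f_+\in\clS_k^B$. This function is the only
element of $\clS$ having a q.c.-extension to $\C$ with Beltrami coefficient
\begin{equation}\label{EQ_mu-extremal}
 \mu(z)=
 \begin{cases}
  -k\,\dfrac{z^4}{|z|^4}\,\dfrac{\rho+\bar z}{\rho+z}, & 1<|z|<\rho,\\[2.5ex]
  -k\,\dfrac{z^3}{|z|^3}, & |z|>\rho.
 \end{cases}
\end{equation}
\end{theorem}

Since $M>k$, this settles the question of K\"uhnau and Niske. The next theorem
shows that the normalization $p(0,t)=1$ is essential for the estimate.

\begin{theorem}\label{TH_larger}
There exists $f\in\widetilde{\clS}_k^B$ with $|a_3|>M$. Consequently,
$$\max_{\clS_k^B}|a_3|<\max_{\clS_k}|a_3|.$$
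\end{theorem}

\begin{remark}
The last inequality is due to Gumenyuk and Hotta \cite[Theorem~3.2]{GH}. They
also give an upper bound for $\max_{\clS_k}|a_3|$. It follows at once from the
Fekete--Szeg\H{o} Theorem and Lehto's Majorant Principle, and we have nothing
to add to it.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_a3}}]
A normalized Herglotz function satisfies~\eqref{EQ_Becker} exactly when
$$
 p=\frac{1-k\omega}{1+k\omega},\qquad |\omega|\le1,\qquad
 \omega(z,t)=b(s)z+c(s)z^2+\ldots,
$$
where we use $s:=e^{-t}\in(0,1]$ as the variable for the coefficients. Then
$p_1=-2kb$ and $p_2=-2k(c-kb^2)$, so \eqref{EQ_Loewner} reads
\begin{equation}\label{EQ_a3}
 a_3=4k^2\Big(\int_0^1 b\,\di s\Big)^{2}+2k\int_0^1(c-kb^2)\,s\,\di s.
\end{equation}
In view of rotation invariance, it suffices to estimate $\Re a_3$.

\smallskip\noindent\textit{The estimate.}
Write $b=x+iy$. By~\eqref{EQ_Schwarz}, $|x|\le1$ and
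\begin{equation}\label{EQ_pointwise}
 \Re(c-kb^2)\le1-(1+k)x^2-(1-k)y^2\le1-(1+k)x^2.
\end{equation}
Put $r:=1/\rho$ and $\sigma(s):=\max\{s,r\}$. Then
\begin{equation}\label{EQ_weight}
 \int_0^1\frac{\di s}{\sigma}=1+\log\frac1r=\frac{1+k}{2k},
\end{equation}
and the Cauchy--Schwarz inequality gives
\begin{equation}\label{EQ_CS}
 \Big(\int_0^1x\,\di s\Big)^{2}\le\frac{1+k}{2k}\int_0^1x^2\sigma\,\di s.
\end{equation}
We insert into~\eqref{EQ_a3} the inequality $\Re(\xi^2)\le(\Re\xi)^2$
and~\eqref{EQ_pointwise}, then use~\eqref{EQ_CS}, and finally $x^2\le1$:
\begin{align}
 \Re a_3
 &\le k+4k^2\Big(\int_0^1x\,\di s\Big)^{2}-2k(1+k)\int_0^1x^2s\,\di s
   \label{EQ_1}\\
 &\le k+2k(1+k)\int_0^1x^2(\sigma-s)\,\di s\label{EQ_2}\\
 &\le k+2k(1+k)\int_0^r(r-s)\,\di s\;=\;k+k(1+k)r^2\;=\;M.\label{EQ_3}
\end{align}

\smallskip\noindent\textit{The case of equality.}
All identities between functions of $s$ are understood a.e.
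Equality in~\eqref{EQ_1} holds if and only if $y=0$ and $c=1-x^2$.
Equality in~\eqref{EQ_2} holds if and only if $\sigma x$ is constant.
Equality in~\eqref{EQ_3} holds if and only if $|x|=1$ on $(0,r)$, where
$\sigma=r$. Hence $\Re a_3=M$ if and only if $b=\pm r/\sigma$, with a fixed
sign, and $c=1-b^2$. By~\eqref{EQ_Schwarz-eq}, this means that
$\omega(z,t)=\omega_+(\pm z,t)$, where
$$
 \omega_+(z,t):=z\,\frac{\beta+z}{1+\beta z},\qquad
 \beta:=\frac{r}{\sigma}=\min\{1,e^t/\rho\}.
$$
Since $|\omega_+|\le1$, the function $(1-k\omega_+)/(1+k\omega_+)$ generates
some $f_+\in\clS_k^B$. The other sign gives its rotation $-f_+(-z)$. Therefore
$|a_3|=M$ precisely for the rotations of~$f_+$.

By~\eqref{EQ_mu}, $f_+$ has a $k$-q.c.\ extension whose Beltrami coefficient at
$z=e^t\zeta$ equals
$$
 -k\zeta^2\omega_+(\zeta,t)=-k\zeta^4\,\frac{1+\beta\bar\zeta}{1+\beta\zeta}.
$$
This is~\eqref{EQ_mu-extremal}, because $\beta\zeta=z/\rho$ for $|z|<\rho$ and
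$\beta=1$ for $|z|>\rho$. Two q.c.-automorphisms of $\C$ with the same Beltrami
coefficient differ by an affine map, so \eqref{EQ_mu-extremal} determines $f_+$
uniquely in~$\clS$.
\end{proof}

\begin{remark}\label{RM_origin}
The reduction~\eqref{EQ_1} to a single real function is modelled on the proof
of the Fekete--Szeg\H{o} Theorem~\cite{FS}, \cite[\S3.8]{Duren}. That proof
goes on to invoke the Valiron--Landau Lemma, see e.g.\
\cite[p.\,196]{Goluzin}, which bounds $\big|\int_0^1x\,\di s\big|$ sharply for
each value of $\int_0^1x^2s\,\di s$, and then maximizes over the remaining
parameter. Lines~\eqref{EQ_2} and~\eqref{EQ_3} replace both steps. The form of
our weight is suggested by the extremal functions $\min\{1,r/s\}$ of that
lemma, which also appear as the optimal controls in~\cite{GH}. The value of $r$
is forced by~\eqref{EQ_weight}.
\end{remark}

\begin{remark}
Let $\alpha\in[0,1)$. Passing from $a_3$ to $a_3-\alpha a_2^2$ multiplies the
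first term of~\eqref{EQ_a3} by $1-\alpha$. If we choose $r$ so that
$1+\log(1/r)=(1+k)/\big(2k(1-\alpha)\big)$, the same three lines give the sharp
estimate
$$
 |a_3-\alpha a_2^2|\le
 k\Big(1+(1+k)\exp\Big(2-\frac{1+k}{k(1-\alpha)}\Big)\Big),
 \qquad f\in\clS_k^B.
$$
The derivation of the inequality remains valid for $k=1$, where it yields the
Fekete--Szeg\H{o} bound $1+2e^{-2\alpha/(1-\alpha)}$ in~$\clS$.
\end{remark}

\begin{proof}[\textbf{Proof of Theorem~\ref{TH_larger}}]
For $\varepsilon\in(0,1)$, put
$\omega_\varepsilon:=(\omega_+-\varepsilon)/(1-\varepsilon\omega_+)$. Then
$|\omega_\varepsilon|\le1$ and
$$
 \frac{1-k\omega_\varepsilon}{1+k\omega_\varepsilon}=\lambda q,\qquad
 q:=\frac{1-A\omega_+}{1+B\omega_+},
$$
where
$$
 \lambda:=\frac{1+k\varepsilon}{1-k\varepsilon},\qquad
 A:=\frac{k+\varepsilon}{1+k\varepsilon},\qquad
 B:=\frac{k-\varepsilon}{1-k\varepsilon}.
$$
Thus $q$ is a normalized Herglotz function. Let $f_\varepsilon$ be the function
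it generates. Rescaling time in~\eqref{EQ_ODE}, we see that $f_\varepsilon$ is
also generated by $\lambda q(z,\lambda t)$, which satisfies~\eqref{EQ_Becker}.
Hence $f_\varepsilon\in\widetilde{\clS}_k^B$, and $f_\varepsilon\in\clS_k$ by
Theorem~\ref{TH_Becker}.

Let $b=r/\sigma$ and $c=1-b^2$ be the coefficients of~$\omega_+$. Since
$q=1-(A+B)(\omega_+-B\omega_+^2+\ldots)$, formulas~\eqref{EQ_Loewner} give
$$
 a_3(f_\varepsilon)=(A+B)^2\Big(\int_0^1b\,\di s\Big)^{2}
   +(A+B)\int_0^1(c-Bb^2)\,s\,\di s.
$$
As $\varepsilon\to0$, we have $A+B=2k+O(\varepsilon^2)$ and
$B=k-(1-k^2)\varepsilon+O(\varepsilon^2)$. Comparing with~\eqref{EQ_a3}
for~$f_+$, we obtain
$$
 a_3(f_\varepsilon)=M+2k(1-k^2)\,\varepsilon\int_0^1b^2s\,\di s
   +O(\varepsilon^2).
$$
The integral is positive, so $a_3(f_\varepsilon)>M$ for all sufficiently small
$\varepsilon>0$.
\end{proof}

\end{document}
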